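\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\odd}{D_o}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Perm}{Perm}

\begin{document}

\title{Odd diagrams, runs, and Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti, Carnevale and Tenner proved that the permutations sharing an odd
diagram form an interval in Bruhat order. We give a short proof that uses
only the definition of this order. It rests on a sequence of integers, the
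run code of a permutation, which is constant on each odd diagram class and
weakly increases, lexicographically, along Bruhat edges. Their theorem on
$213$- and $312$-avoiding permutations is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

An inversion of a permutation is \emph{odd} if its two positions have
opposite parity. The number of odd inversions first arose in work of Klopsch
and Voll \cite{KV}, and it has since been studied in all Weyl groups (see, for
example, \cite{BC19,Ste}). Brenti and Carnevale \cite{BC21} recorded the odd
inversions of a permutation in its \emph{odd diagram}, a subset of the
classical diagram. Different permutations can have the same odd diagram, and
so the symmetric group splits into \emph{odd diagram classes}.

Brenti, Carnevale and Tenner \cite{BCT} established two theorems about these
classes. The first settled a conjecture from \cite{BC21}.

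\begin{thm}\label{thm:patterns}
A $312$-avoiding permutation is the Bruhat minimum of its odd diagram class,
and a $213$-avoiding permutation is the Bruhat maximum of its class. In
particular, no class has two members avoiding $312$, or two members avoiding
$213$.
\end{thm}

The second, which is our main concern, describes the classes as posets.

\begin{thm}\label{thm:interval}
Every odd diagram class in $\symm_n$ is an interval in Bruhat order.
\end{thm}

Fan and Guo \cite{FG} later built on Theorem~\ref{thm:interval} to show that
the classes are rank-symmetric. The only proof of the theorem that we know of
in the literature is the original one. It starts from a characterization of
the transpositions that preserve an odd diagram, and constructs a minimum $u$
and a maximum $v$ for each class. The hard part is to show that all of $[u,v]$
lies in the class. For this, \cite{BCT} finds one maximal chain inside the
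class, proves by a case analysis of rank two intervals that flipping a chain
never leaves the class, and deduces from Dyer's work on reflection orders
\cite{Dyer} that flips connect all the maximal chains of $[u,v]$.

We replace these three steps by a monotonicity argument. To each permutation
we attach a \emph{run code}. Along a directed edge of the Bruhat graph, either
the run code increases lexicographically, or it stays the same and the boxes
of the odd diagram can only move up. Since $u$ and $v$ have the same run code
and the same odd diagram, nothing can change along a directed path from $u$
to $v$. No covering relations or reflection orders are involved, and no result
of \cite{BCT} is assumed.

One idea is taken from \cite{BCT}: two members of a class can be brought
closer by a transposition at the first column in which they differ. We
reprove this as Lemma~\ref{lem:exchange}. The run code is a coarsening of the
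classical Lehmer code, and its monotonicity is an analogue of the familiar
fact that lexicographic order extends Bruhat order.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:runs} we define
the run code and determine how it responds to a transposition. We use this in
Section~\ref{sec:extremes} to locate the extreme elements of a class and to
prove Theorem~\ref{thm:patterns}. Section~\ref{sec:interval} contains the proof
of Theorem~\ref{thm:interval}, followed by a remark extending it from parity
to arbitrary colorings of the rows.

\section{Notation and preliminaries}\label{sec:notation}

Let $\symm_n$ be the group of permutations of $[n]=\{1,\dots,n\}$. We write
$w=w(1)\cdots w(n)$, so that $w\,(a\;b)$ is obtained from $w$ by exchanging
the entries in positions $a$ and $b$. The \emph{Bruhat graph} has a directed
edge
\[
w\to w\,(a\;b)\qquad\text{whenever } a<b \text{ and } w(a)<w(b).
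\]
In \emph{Bruhat order}, $u\le v$ means that there is a directed path, possibly
of length zero, from $u$ to $v$ (see \cite[\S2.1]{BB}). We set
$[u,v]=\{x:u\le x\le v\}$. The symbol $\prec$ denotes strict lexicographic
order on integer sequences of length $n$.

A permutation $w$ \emph{contains} $312$ if $w(q)<w(r)<w(p)$ for some $p<q<r$,
and it \emph{contains} $213$ if $w(q)<w(p)<w(r)$ for some $p<q<r$. It
\emph{avoids} a pattern that it does not contain.

We picture $w$ as an $n\times n$ grid with a dot in row $i$ and column $w(i)$
for each $i$. Rows are numbered from the top, and columns from the left.

\begin{definition}[\cite{BC21}]
The \emph{odd diagram} of $w\in\symm_n$ is
\[
\odd(w)=\{(i,j)\in[n]^2 : j<w(i),\ \ i<w^{-1}(j),\ \
i\not\equiv w^{-1}(j)\!\!\pmod 2\}.
\]
Its elements are called \emph{stars}. We write $w\sim z$ if
$\odd(w)=\odd(z)$. The \emph{odd diagram classes} are the nonempty sets
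$\Perm_n(D)=\{w\in\symm_n:\odd(w)=D\}$.
\end{definition}

\section{Runs and transpositions}\label{sec:runs}

List a set of integers in increasing order, and cut the list between any two
neighbors of opposite parity. We call the pieces the \emph{runs} of the set,
and number them $1,2,\dots$ in order. For instance, the runs of
$\{1,2,3,5,7\}$ are $1\mid2\mid3\;5\;7$.

\begin{definition}
For $w\in\symm_n$ and $j\in[n]$, let
\[
R_j(w)=\{i\in[n]:w(i)\ge j\}
\]
be the set of rows with no dot to the left of column $j$. Let $\rho_j(w)$ be
the number of the run of $R_j(w)$ that contains $w^{-1}(j)$. The \emph{run
code} of $w$ is $\rho(w)=(\rho_1(w),\dots,\rho_n(w))$.
\end{definition}

\begin{lemma}\label{lem:column}
Let $r=\rho_j(w)$. The rows with a star in column $j$ of $\odd(w)$ are exactly
the elements of runs $r-1,r-3,\dots$ of $R_j(w)$. In particular, given the set
$R_j(w)$, the number $\rho_j(w)$ and column $j$ of $\odd(w)$ determine each
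other.
\end{lemma}

\begin{proof}
The box $(i,j)$ is a star if and only if $i$ lies in $R_j(w)$, is smaller than
$w^{-1}(j)$, and has the opposite parity. Runs alternate in parity, so the
first claim follows. To recover $r$, note that $r=1$ if the column is empty,
and that otherwise its lowest star lies in run $r-1$.
\end{proof}

\begin{example}
The permutation $w=5431627$ has run code $(4,4,3,2,1,1,1)$. In the table
below, $w^{-1}(j)$ is underlined.
\[
\begin{array}{c|l|c|l}
j & \text{runs of } R_j(w) & \rho_j(w) & \text{starred rows in column } j\\
\hline
1 & 1\mid2\mid3\mid\underline{4}\mid5\mid6\mid7 & 4 & 1,3\\
2 & 1\mid2\mid3\;5\mid\underline{6}\mid7 & 4 & 1,3,5\\
3 & 1\mid2\mid\underline{3}\;5\;7 & 3 & 2\\
4 & 1\mid\underline{2}\mid5\;7 & 2 & 1\\
5 & \underline{1}\;5\;7 & 1 & \text{none}\\
6 & \underline{5}\;7 & 1 & \text{none}\\
7 & \underline{7} & 1 & \text{none}
\end{array}
\]
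\end{example}

Both theorems will follow from the next lemma. Note that it does not
assume $a<b$.

\begin{lemma}\label{lem:swap}
Let $w\in\symm_n$, let $a$ and $b$ be rows with $k:=w(a)<w(b)$, and set
$\ol w=w\,(a\;b)$.
\begin{enumerate}
\item[(a)] If $b$ lies in a later run of $R_k(w)$ than $a$ does, then
$\rho(w)\prec\rho(\ol w)$.
\item[(b)] If $a$ and $b$ lie in the same run of $R_k(w)$, then
$\rho(\ol w)=\rho(w)$, and $\odd(\ol w)$ is obtained from $\odd(w)$ by moving
each star $(b,j)$ with $j>k$ to $(a,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=(a\;b)$. For every $j$ we have
\begin{equation}\label{eq:tau}
R_j(\ol w)=\tau\big(R_j(w)\big)\qquad\text{and}\qquad
\ol w^{\,-1}(j)=\tau\big(w^{-1}(j)\big).
\end{equation}
If $j\le k$, then $R_j(w)$ contains both $a$ and $b$, so $R_j(\ol w)=R_j(w)$.
The dots in columns $j<k$ do not move, and so $\rho_j(\ol w)=\rho_j(w)$ for
these $j$. The dot in column $k$ moves from row $a$ to row $b$. This proves
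(a). In case (b), it shows that $\rho_k(\ol w)=\rho_k(w)$ as well, and hence,
by Lemma~\ref{lem:column}, that the two odd diagrams agree in their first $k$
columns.

It remains to treat the columns $j>k$ in case (b). Here $\tau$ maps each run
of $R_k(w)$ to itself. Thus it preserves parity, and it preserves the relative
order of any two elements of $R_k(w)$ of opposite parity, since these lie in
different runs. Let $X_1,\dots,X_m$ be the runs of $R_j(w)\subseteq R_k(w)$.
Consecutive ones have opposite parity, so the sets $\tau(X_1),\dots,\tau(X_m)$
again come in increasing order and alternate in parity. By \eqref{eq:tau},
they are the runs of $R_j(\ol w)$, and $\rho_j(\ol w)=\rho_j(w)$. By
Lemma~\ref{lem:column}, the starred rows in column $j$ of $\odd(\ol w)$ are
the images under $\tau$ of those in column $j$ of $\odd(w)$. Since
$a\notin R_j(w)$, the only possible change is that a star moves from row $b$
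to row $a$.
\end{proof}

\begin{example}
Let $w=2143$, so that $\rho(w)=(2,1,2,1)$ and $\odd(w)=\{(1,1),(3,3)\}$. Take
$a=1$ and $k=2$. The runs of $R_2(w)$ are $1\;3\mid4$. For $b=4$ we get
$\ol w=3142$, which has the larger run code $(2,2,1,1)$. For $b=3$ we get
$\ol w=4123$, which has the same run code as $w$ and odd diagram
$\{(1,1),(1,3)\}$.
\end{example}

\section{Extreme elements and permutation patterns}\label{sec:extremes}

We now show how to move within a class. Apart from the statements about runs,
the following lemma is \cite[Theorem~4.8]{BCT}.

\begin{lemma}\label{lem:exchange}
Suppose that $w\sim z$ and $w\ne z$. Let $k$ be the first column in which
their dots differ, and set $a=w^{-1}(k)$ and $b=z^{-1}(k)$. Then $w(a)<w(b)$,
and $a$ and $b$ lie in the same run of $R_k(w)$. The permutation
$\ol w=w\,(a\;b)$ satisfies $\ol w\sim w$ and $\rho(\ol w)=\rho(w)$, and its
dots agree with those of $z$ in the first $k$ columns.
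\end{lemma}

\begin{proof}
By the choice of $k$, we have $R_k(w)=R_k(z)$. This set contains $b\neq a$, so
$w(b)>k=w(a)$. Lemma~\ref{lem:column} gives $\rho_k(w)=\rho_k(z)$; that is,
$a$ and $b$ lie in the same run. Thus Lemma~\ref{lem:swap}(b) applies. No star
moves, because $z(b)=k$ forces row $b$ of $\odd(z)=\odd(w)$ to be empty to the
right of column $k$. The last claim holds by construction.
\end{proof}

For the rest of the paper, fix a class $\Perm_n(D)$. Order its members $w$
lexicographically by the sequences $(w^{-1}(1),\dots,w^{-1}(n))$, and let $u$
be the first member and $v$ the last.

\begin{proposition}\label{pro:extremes}
Every $w\in\Perm_n(D)$ satisfies $u\le w\le v$ and $\rho(w)=\rho(u)$.
\end{proposition}

\begin{proof}
If $w\ne u$, apply Lemma~\ref{lem:exchange} with $z=u$. The choice of $u$
gives $b<a$, and $w(b)>w(a)$, so $\ol w\to w$. Moreover, $\ol w$ lies in the
class, has the same run code as $w$, and agrees with $u$ in more initial
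columns than $w$ does. Repeating this step, we arrive at $u$. Hence $u\le w$
and $\rho(u)=\rho(w)$. Taking $z=v$ instead gives $a<b$ and $w\to\ol w$ at
each step, so $w\le v$.
\end{proof}

The same pair of rows exhibits the patterns, as in \cite[Theorem~3.2]{BCT}.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
In Lemma~\ref{lem:exchange}, the rows $a$ and $b$ share a run of $R_k(w)$. So
the row $c=\max\{a,b\}-1$, whose parity is opposite to theirs, lies strictly
between them and is not in $R_k(w)$. Therefore $w(c)<k=w(a)<w(b)$. If
$w\ne u$, take $z=u$. Then $b<c<a$, and $w$ contains $312$. If $w\ne v$, take
$z=v$. Then $a<c<b$, and $w$ contains $213$. Thus the only member of the class
that can avoid $312$ is its minimum $u$, and the only one that can avoid $213$
is its maximum $v$.
\end{proof}

\section{Each class is a Bruhat interval}\label{sec:interval}

We keep $D$, $u$ and $v$ as above, and show that $\Perm_n(D)=[u,v]$.

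\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Proposition~\ref{pro:extremes} gives $\Perm_n(D)\subseteq[u,v]$ and
$\rho(u)=\rho(v)$. Conversely, let $x\in[u,v]$, and choose a directed path from
$u$ to $v$ through $x$ in the Bruhat graph. Each edge of this path has the form
$w\to w\,(a\;b)$ with $a<b$ and $w(a)<w(b)$, so it falls under case (a) or
case (b) of Lemma~\ref{lem:swap}.

The run code increases strictly in case (a) and is unchanged in case (b).
Since $\rho(u)=\rho(v)$, every edge of the path falls under case (b). Along
such an edge, the odd diagram changes only by moving stars from row $b$ up to
row $a$. Hence the sum of the row indices of the stars never increases, and it
decreases whenever a star moves. Since $\odd(u)=\odd(v)$, no star moves at any
step. Therefore $\odd(x)=D$.
\end{proof}

We close by observing that parity plays a very small role in this argument.

\begin{remark}
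Let $\chi$ be any coloring of $[n]$, with any number of colors, and set
\[
D_\chi(w)=\{(i,j)\in[n]^2: j<w(i),\ \ i<w^{-1}(j),\ \
\chi(i)\ne\chi(w^{-1}(j))\}.
\]
Then every nonempty fiber of $w\mapsto D_\chi(w)$ is a Bruhat interval. To see
this, define runs by cutting between neighbors of different colors. In
Lemma~\ref{lem:column}, the starred rows become the elements of those runs
before run $r$ whose color differs from that of run $r$. For $r>1$ the lowest
star still lies in run $r-1$, so the second assertion of that lemma remains
true. The proofs of Lemmas~\ref{lem:swap} and~\ref{lem:exchange},
Proposition~\ref{pro:extremes} and Theorem~\ref{thm:interval} then apply with
``color'' in place of ``parity.'' For example, Theorem~\ref{thm:interval}
remains true if the modulus $2$ in the definition of $\odd(w)$ is replaced by
any positive integer.
\end{remark}

\end{document}
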